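\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\e}{{\rm e}}
\newcommand{\irm}{{\rm i}}
\newcommand{\drm}{{\rm d}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bq}{{\bf q}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Newtonian-noise subtraction to all orders in topographic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well seismic Newtonian noise can be subtracted at a gravitational-wave detector site with irregular topography, without using the Born approximation. For homogeneous ground, the gravity perturbation is an exact integral over the displacement of the free surface. Its kernel is known in closed form and is the same for all incident and scattered waves. From it we prove that $N$ three-axis surface seismometers with self-noise $\sigma$ reach a residual of order $N^{-3/2}+\sigma N^{-1/2}$, for every topography of bounded slope and every mixture of waves from distant sources. We also prove that no surface array has a better scaling, even on perfectly flat ground, if diffuse body waves are present. Topographic scattering therefore sets no floor on the residual, and relative to such a flat site it costs at most a fixed factor in the number of sensors. We give explicit bounds on the required array size and on the error made by ignoring the topography.
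\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The next generation of ground-based gravitational-wave (GW) detectors is meant to observe down to a few hertz. In this band, the ground moved by seismic waves exerts a significant gravitational pull on the test masses \cite{Sau1984,HuTh1998,Har2019}. This Newtonian noise (NN) bypasses the seismic isolation. The planned remedy is to estimate it from the data of a seismic array and to subtract the estimate \cite{DrEA2012}.

Coughlin and Harms \cite{CoHa2012} pointed out that surface topography may interfere with this plan, because scattering spreads a wave of one frequency over a continuum of wavenumbers. In the Born approximation, they found an integrated scatter of 0.002 at a flat site in Oregon and 0.04 at a rough site in Montana. They concluded that subtraction by a factor 100 would be very difficult at the second site. Their scattering coefficients diverge at the Rayleigh poles, so these numbers were obtained by excluding a ring of wavenumbers. They did not calculate a subtraction residual, and they left open how to reach a subtraction goal at an arbitrary site.

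Later work on topography has been mostly numerical. Closest to our subject is the simulation by Andric and Harms \cite{AnHa2020} of correlations between gravity and ground motion for the topography of a site in Sardinia. Recent frameworks evaluate the NN volume integral over simulated fields or their correlations \cite{ReEA2026,ScEA2026,SaEA2026}, and arrays have been optimized numerically for prescribed plane-wave ensembles \cite{BaHa2019,ScEr2026}. Exact cancellation is known in special cases, such as Rayleigh waves on flat ground monitored by a tiltmeter \cite{HaVe2016}. Mixtures of wave types are regarded as a main obstacle \cite{BaHa2019,HaEA2022}. We know of no earlier bound on the residual that holds for general topography, and of no proof of its optimal scaling with the number of sensors.

In this paper we provide both, for the homogeneous medium of \cite{CoHa2012}. In section \ref{sec:theory} we reduce NN to an exact surface integral. Section \ref{sec:site} turns this into explicit criteria for array size and site selection. In section \ref{sec:array} we construct finite arrays and prove the main result, equation (\ref{eq:main}). Section \ref{sec:flat} shows that its dependence on the number of sensors cannot be improved. Implications and limitations are discussed in section \ref{sec:conclude}.

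\section{Newtonian noise from a rough surface: theory}
\label{sec:theory}

Seismic NN is normally calculated as a volume integral over the displacement field \cite{Har2019}. We will convert it into a surface integral by the argument behind Betti's reciprocity theorem \cite{AkRi2009}. The closest precedent that we know is Dyson's observation that a GW drives an elastic body only where the shear modulus changes \cite{Dys1969}. The formula below is a reciprocal statement, with the field of a point mass in place of the uniform tidal field.

We write $\bx=(x,y)$ for horizontal positions. The ground $\Omega$ is the region $z<s(\bx)$, and $S$ is its surface. The only condition on the topography is that $s$ is Lipschitz continuous,
\beq
|\nabla s|\le L ,
\eeq
where $L$ need not be small. Elevation and curvature are unrestricted. The test mass is at $\vec r_0=(0,0,z_0)$, outside the ground. We set $d=|\vec r-\vec r_0|$ and denote by $h>0$ the smallest value of $d$ on $S$.

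The medium has density $\rho$ and Lam\'e constants $\lambda,\mu$. These may be complex to describe damping, provided that ${\rm Re}\,\mu>0$ and ${\rm Re}\,(3\lambda+2\mu)>0$. We work at one angular frequency $\omega$, with time dependence $\e^{-\irm\omega t}$ and shear wavenumber $k=\omega\sqrt{\rho/|\mu|}$. As usual, the effect of gravity on the seismic waves is neglected.

Let $\vec\xi$ be the total displacement, including all scattered waves, and let $\tau_{ij}=\lambda\delta_{ij}\nabla\cdot\vec\xi+\mu(\partial_i\xi_j+\partial_j\xi_i)$ be its stress. The equation of motion and the free-surface condition together state that
\beq
\int_\Omega\tau_{ij}\,\partial_jv_i\,\drm V=\int_\Omega(\rho\omega^2\vec\xi+\vec f\,)\cdot\vec v\,\drm V
\label{eq:weak}
\eeq
for every smooth field $\vec v$ of bounded support, which need not vanish on $S$. Here $\vec f$ is the force density of any seismic sources. For waves incident from afar, as in \cite{CoHa2012}, $\vec f=0$.

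The field is random, and we assume that
\beq
\langle|\vec\xi\,|^2\rangle\le\Xi^2
\label{eq:level}
\eeq
in the ground and on its surface. For convergence, we also assume that the integrals of $\langle|\nabla\vec\xi\,|^2\rangle$ over cubes of side $1/k$ have a common bound, whose value will not enter. Nothing is assumed about isotropy, statistical homogeneity or mode content.

The gravitational acceleration of the test mass along $x$ is given by the dipole formula \cite{Har2019}
\beq
\delta a=G\int_\Omega\Big(\rho\,\vec\xi+\frac{\vec f}{\omega^2}\Big)\cdot\vec w\,\drm V,\qquad \vec w=-\nabla\partial_x\frac1d .
\label{eq:dipole}
\eeq
The term with $\vec f$ is the gravity of the sources themselves: a compact body that exerts a force $\vec F$ on the ground recoils with mass dipole $\vec F/\omega^2$. Since $\vec w$ falls off only as $d^{-3}$, the integral is defined with a smooth cutoff $\chi(d/\ell)$ in the limit $\ell\to\infty$.

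We now insert $\vec v=\chi\vec w$ into equation (\ref{eq:weak}). The term containing $\nabla\chi$ has a kernel of order $\ell^{-4}$ in a volume of order $\ell^3$, so its rms value tends to zero. What remains is $\delta a=(G/\omega^2)\int\tau_{ij}\partial_jw_i\,\drm V$. Because $1/d$ is harmonic in the ground, the tensor $\partial_jw_i$ is symmetric and traceless, and $\Delta\vec w=0$. Therefore
\beq
\tau_{ij}\,\partial_jw_i=2\mu\,(\partial_j\xi_i)(\partial_jw_i)=2\mu\,\partial_j(\xi_i\,\partial_jw_i).
\label{eq:div}
\eeq
We apply Gauss's theorem with the same cutoff, whose gradient now contributes at order $\ell^{-2}$. With $\vec n$ the normal pointing out of the ground, the result is
\beq
\delta a=\frac{2G\mu}{\omega^2}\int_S\vec\xi\cdot(\vec n\cdot\nabla)\vec w\;\drm S .
\label{eq:exact}
\eeq
In terms of the surface displacement $\vec\xi(\bx)\equiv\vec\xi(\bx,s(\bx))$, this reads
\beq
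\delta a=\int\vec K(\bx)\cdot\vec\xi(\bx)\,\drm^2x,\qquad
\vec K=\frac{2G\mu}{\omega^2}\Big(\partial_z\vec w-(\partial_xs)\,\partial_x\vec w-(\partial_ys)\,\partial_y\vec w\Big)_{z=s(\bx)} .
\label{eq:kernel}
\eeq

Equation (\ref{eq:exact}) includes the compression of the rock at all depths and scattering of all orders. The kernel depends only on the geometry and on $\mu/\omega^2$. It contains no Rayleigh pole, and it can be applied without separating wave types.

The derivation allows $\rho$ and $\lambda$ to vary with position. It also allows caverns, whose walls become part of $S$. If $\mu$ is piecewise constant, equation (\ref{eq:div}) gives one more integral of the same form for each interface, with $\mu$ replaced by its jump.

We check the formula against two known results for lossless media. First, let the surface be the plane $z=0$, with displacement proportional to $\e^{\irm\bq\cdot\bx}$. Using $\int\e^{\irm\bq\cdot\bx}d^{-1}\drm^2x=2\pi\e^{-q(z_0-z)}/q$, we find
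\beq
\delta a=\frac{4\pi\irm G\rho}{k^2}\,q_x\,\e^{-qh}\,\big(q\,\xi_z-\irm q_x\xi_x-\irm q_y\xi_y\big).
\label{eq:plane}
\eeq
For Poisson ratio $1/4$, a Rayleigh wave along $x$ has $q^2=1.183\,k^2$ and $\xi_x=-0.681\,\irm\,\xi_z$. This gives the familiar $|\delta a|=2\pi G\rho\,\gamma\,\e^{-qh}|\xi_z|$ with $\gamma=0.75$ \cite{Har2019}. Equation (\ref{eq:plane}) also shows why we need three-axis sensors. Incident compressional and shear waves with a common $\bq$ can be combined so that $\xi_z$ vanishes on the whole surface while $\delta a$ does not.

Second, let the test mass be at the center of a spherical cavern of radius $a$ in an infinite medium. With polar axis along $x$, only the dipolar part $U_r\cos\theta\,\vec e_r-U_\theta\sin\theta\,\vec e_\theta$ of the wall motion contributes, and
\beq
\delta a=\frac{16\pi G\rho}{(ka)^2}\,\big(U_\theta(a)-U_r(a)\big)
\label{eq:cavern}
\eeq
for any cavern size. For $ka\ll1$, the field near the wall is, apart from a translation, the quadratic Taylor term of the incident field plus two decaying static solutions:
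\[
U_r=(c_1+c_2)d^2+\frac{c_3}{d}-\frac{2c_4}{d^3},\qquad
U_\theta=c_1d^2+\frac{(1+b)c_3}{2d}+\frac{c_4}{d^3},\qquad b=\frac{\mu}{\lambda+2\mu}.
\]
The incident compressional and shear displacements fix $2c_1+4c_2=-bk^2\xi_x^{\rm P}$ and $4c_1-2c_2=-k^2\xi_x^{\rm S}$. Zero traction requires $c_3=-k^2a^3(\xi_x^{\rm P}+\xi_x^{\rm S})/3$ and $6c_4=(2c_1+c_2)a^5-bc_3a^2$. Equation (\ref{eq:cavern}) then becomes $\delta a=(4\pi G\rho/3)(2\xi_x^{\rm P}-\xi_x^{\rm S})$, the standard small-cavern formula \cite{HaEA2022}.

\section{Array size and site selection}
\label{sec:site}

Two questions of site selection can be answered directly from equation (\ref{eq:kernel}): how large an area must be monitored, and when the topography can be ignored. We denote by $\epsilon$ the rms difference between $\delta a$ and its estimate, and compare it with $a_0=2\pi G\rho\,\Xi$. For reference, an isotropic Rayleigh field on flat ground with total rms surface displacement $\Xi$ produces NN of $0.44\,a_0$ (Poisson ratio $1/4$, $kh\ll1$).

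The $n$th derivative of $1/d$ along one direction has modulus $n!\,|P_n(\cos\theta)|/d^{n+1}\le n!/d^{n+1}$. The same bound holds for derivatives along $n$ different directions, because a symmetric multilinear form on a Euclidean space attains its norm at equal arguments \cite{Ban1938}. Hence
\beq
|\vec K|\le\frac{A}{d^4},\qquad A=\frac{12\,G\rho\sqrt{1+L^2}}{k^2}.
\label{eq:Kbound}
\eeq
The rms value of an integral is at most the integral of the rms values. If the surface motion is known for $|\bx|<R$ and the rest of equation (\ref{eq:kernel}) is dropped, we therefore have
\beq
\frac{\epsilon}{a_0}\le\frac{6\sqrt{1+L^2}}{(kR)^2}.
\label{eq:aperture}
\eeq

As an example, take the goal $\epsilon=0.004\,a_0$, about one hundredth of the reference value. A radius of 6.2 shear wavelengths is sufficient on flat ground. A radius of 7.4 shear wavelengths is sufficient for every topography with slopes up to $45^\circ$, however strongly it scatters. For the frequency of 3\,Hz and shear speed of 1800\,m/s used for the Montana site in \cite{CoHa2012}, the second radius is about 4.4\,km.

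Next, suppose that the data from a rough site are processed with the kernel of the plane $z=0$. Let $d_*(\bx)\ge|\bx|$ be the distance from the test mass to the vertical segment joining $(\bx,0)$ and $(\bx,s(\bx))$. The two kernels differ by the slope terms in equation (\ref{eq:kernel}) and by the change of $\partial_z\vec w$ along this segment. The derivative bounds for $n=3$ and $n=4$ give
\beq
\frac{\epsilon}{a_0}\le{\cal T},\qquad
{\cal T}\equiv\frac{6}{\pi k^2}\int\left(\frac{|\nabla s|}{d_*^4}+\frac{4|s|}{d_*^5}\right)\drm^2x .
\label{eq:merit}
\eeq

This figure of merit can be calculated from an elevation map. In contrast to the integrated scatter, it bounds an actual subtraction residual, holds to all orders in $s$, and needs no excluded wavenumbers. It also shows that the terrain close to the test mass matters most. If $s=0$ within a radius $R_0$, then $|s|\le L(|\bx|-R_0)$ outside, and the integral yields
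\beq
{\cal T}\le\frac{14\,L}{(kR_0)^2}.
\eeq
The error in equation (\ref{eq:merit}) comes only from using the wrong kernel. It disappears when the surveyed topography is used.

\section{Subtraction analysis for finite arrays}
\label{sec:array}

It remains to replace the surface integral by a finite number of measurements. This is where spectral broadening could do harm, since the field on a rough surface is not band limited and need not even be differentiable.

Each seismometer records $\vec y_j=\vec\xi(\bx_j)$ plus noise. The noise has zero mean and variance $\sigma^2/3$ per axis, and it is independent between channels and independent of the field. We consider linear estimates $\sum_j\vec c_j\cdot\vec y_j$. The letter $C$ denotes constants that depend only on $L$, $\lambda/|\mu|$ and $\mu/|\mu|$, and we set $\Lambda=\ln(\e+1/(kh))$. Our main result is the following.

{\it Let $N\ge C\Lambda^4$, and suppose that there are no sources in the top $2/k$ of the ground within a horizontal distance $\sqrt N/k$ of the test mass. Then there are an array of at most $N$ seismometers on the surface and a linear filter with}
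\beq
\epsilon\le2\pi G\rho\left(\frac{C\,\Xi}{N^{3/2}}+\frac{34\sqrt{1+L^2}}{(kh)^2}\,\frac{\sigma}{N^{1/2}}\right).
\label{eq:main}
\eeq
The Wiener filter of the same array does at least as well.

The proof has three steps. We first show that only a few field patterns matter in a wavelength-sized patch, whatever its shape. We then reconstruct these patterns from point measurements. Finally, we combine the patches. For the rest of this section, lengths are in units of $1/k$.

The first step adapts an argument from the numerical analysis of equations with rough coefficients \cite{BeHa2003,BaLi2011,Ma2023}. Sharper rates have recently been obtained in that setting \cite{HaMP2026}, but we do not need them. Let $Q$ be a unit square in the horizontal plane. For $0\le t\le1$, let $D_t$ be the ground that lies under the concentric square of side $1+2t$ and less than $1+t$ below the surface. The map $z\mapsto z-s(\bx)$ turns $D_t$ into a rectangular box. It preserves volume and changes gradients by at most a factor $1+L$. We write $\|\cdot\|_t$ for the $L^2$ norm on $D_t$.

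Let $\vec u$ solve the source-free equation in $D_1$, with zero traction on $S$ and no condition on the other faces. Choose a Lipschitz function $\eta$, with $0\le\eta\le1$, that equals 1 on $D_t$, vanishes in the ground outside $D_{t+\delta/2}$, and has $|\nabla\eta|\le C/\delta$. We insert $\vec v=\eta^2\vec u^{\,*}$ into equation (\ref{eq:weak}) and take the real part. The conditions on the Lam\'e constants give, for the strain tensor $e(\vec u)$,
\[
\|\eta\,e(\vec u)\|_1^2\le C\,\|\vec u\|_{t+\delta}^2+\frac C\delta\,\|\eta\,e(\vec u)\|_1\,\|\vec u\|_{t+\delta}.
\]
It follows that $\|\eta\,e(\vec u)\|_1$, and hence also $\|e(\eta\vec u)\|_1$, is at most $C\|\vec u\|_{t+\delta}/\delta$. Korn's inequality for the region below a Lipschitz graph states that $\|\nabla\vec v\|\le C(\|e(\vec v)\|+\|\vec v\|)$ in $L^2(\Omega)$, with a constant that depends only on $L$ \cite{Nit1981}. Applied to $\eta\vec u$, it gives the Caccioppoli inequality
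\beq
\|\nabla\vec u\|_t\le\frac C\delta\,\|\vec u\|_{t+\delta},\qquad 0\le t<t+\delta\le1 .
\label{eq:cacc}
\eeq
In particular, the square-integrable solutions in $D_1$ that have finite energy in every smaller $D_t$ form a closed subspace $\cal H$ of $L^2(D_1)$.

Now fix positive integers $J$ and $I$, and divide the box $D_1$ into cubes of side $1/(2JI)$. Each of the regions $D_{t_j}$, with $t_j=1/2+j/(2J)$ and $j=0,\dots,J$, is a union of these cubes. Let ${\cal H}_0$ consist of the solutions whose mean vanishes on every cube. Its codimension in $\cal H$ is at most $54(2JI)^3$. For $\vec u\in{\cal H}_0$, Poincar\'e's inequality on the cubes and equation (\ref{eq:cacc}) give
\beq
\|\vec u\|_{t_j}\le\frac{C}{JI}\,\|\nabla\vec u\|_{t_j}\le\frac{C}{I}\,\|\vec u\|_{t_{j+1}} .
\eeq
We fix $I$ so that the last factor is at most $1/2$. Iteration then yields $\|\vec u\|_{1/2}\le2^{-J}\|\vec u\|_1$.

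Let $\cal V$ be the orthogonal complement of ${\cal H}_0$ in $\cal H$. For any $\vec u\in\cal H$, let $\vec u_{\cal V}$ be its projection onto $\cal V$. The difference lies in ${\cal H}_0$ and has norm at most $\|\vec u\|_1$. One more use of equation (\ref{eq:cacc}) gives
\beq
\|\vec u-\vec u_{\cal V}\|_0+\|\nabla(\vec u-\vec u_{\cal V})\|_0\le C\,2^{-J}\|\vec u\|_1,\qquad \dim{\cal V}\le CJ^3 .
\label{eq:modes}
\eeq
The same bound holds for the $L^2$ norm of $\vec u-\vec u_{\cal V}$ on the surface, since integration along vertical lines gives $\int_Q|\vec v(\bx)|^2\drm^2x\le2\|\vec v\|_0^2+2\|\partial_z\vec v\|_0^2$. Thus the number of patterns needed for a given accuracy has a bound that is independent of the fine structure of the surface. The short-wavelength content created by scattering is tied to these patterns.

The second step uses an iterated Monte Carlo projection of the kind introduced in \cite{WaWo2007,Kri2019}. Let $\nu$ be a finite measure on a set of possible sensor positions, with total mass $|\nu|$. Let $\vec\varphi_1,\dots,\vec\varphi_m$ be an orthonormal basis of the restriction of $\cal V$ in $L^2(\nu)$, let $P$ be the projection onto their span, and put $\kappa=\sum_a|\vec\varphi_a|^2$. We start from $\vec u_0=0$. In each round we draw $2m$ new sensor positions independently from the distribution $\kappa\,\drm\nu/m$ and set
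\beq
\vec u_{l+1}=\vec u_l+\frac12\sum_{j=1}^{2m}\sum_{a=1}^m\frac{\vec\varphi_a^{\,*}(\bx_j)\cdot\big(\vec y_j-\vec u_l(\bx_j)\big)}{\kappa(\bx_j)}\,\vec\varphi_a .
\label{eq:iterate}
\eeq

For fixed $\vec\xi$ and $\vec u_l$, the mean of $\vec u_{l+1}$ is $\vec u_l+P(\vec\xi-\vec u_l)=P\vec\xi$. The $2m$ terms of the sum over $j$ are independent. Each has squared norm at most $|\vec y_j-\vec u_l|^2/(4\kappa)$, whose mean is at most $(\|\vec\xi-\vec u_l\|_\nu^2+\sigma^2|\nu|)/(4m)$. The mean squared error $E_l$ of $\vec u_l$ in $L^2(\nu)$ therefore obeys
\[
E_{l+1}\le\|\vec\xi-P\vec\xi\|_\nu^2+\tfrac12\big(E_l+\sigma^2|\nu|\big).
\]
After $2J$ rounds, $E_{2J}\le2\|\vec\xi-P\vec\xi\|_\nu^2+4^{-J}\|\vec\xi\|_\nu^2+\sigma^2|\nu|$.

Suppose that $\nu$ is supported on $D_0$ and its top surface, with volume and surface densities at most $B$. We average over the field, using equation (\ref{eq:modes}) and $\langle\|\vec\xi\|_1^2\rangle\le18\,\Xi^2$. This shows that at most $CJ^4$ sensors provide a linear reconstruction $\vec\xi_{\rm r}=\vec u_{2J}$ with
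\beq
\big\langle\|\vec\xi-\vec\xi_{\rm r}\|_\nu^2\big\rangle\le C\,B\,4^{-J}\,\Xi^2+\sigma^2|\nu| .
\label{eq:recon}
\eeq
Here the average includes the sensor positions. Since these are drawn from a density, it is enough that the surface displacement is defined almost everywhere.

In the third step, we reconstruct the surface field out to a radius $R\ge1$ and estimate the remaining error by random sampling. Define
\beq
b_a(\bx)=\frac1{\max(|\bx|,a)^4},\qquad p=\frac{h^2b_h+R^2b_R}{4\pi},\qquad W=\frac{b_h^2}{p}.
\eeq
Since $\int b_a\,\drm^2x=2\pi/a^2$, the function $p$ is a probability density. Equation (\ref{eq:Kbound}) implies $|\vec K|\le Ab_h$.

We tile the plane by unit squares centered on integer points. For each square $Q$, let $r_Q$ be the larger of $h$ and the distance of $Q$ from the origin. Keeping only one of the two terms of $p$ at a time, we find
\beq
\int W\drm^2x\le\frac{8\pi^2}{h^4},\qquad
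\int_{|\bx|>R}W\drm^2x\le\frac{4\pi^2}{R^4},\qquad
\sup_QW\le\frac{4\pi}{R^6}\max\Big(1,\frac{R^8}{r_Q^8}\Big).
\label{eq:W}
\eeq

On each square that meets the disk $|\bx|\le R$, we apply equation (\ref{eq:recon}) with the surface measure $\drm\nu=W\drm^2x$. We take $J=J_Q$ to be the smallest positive integer with $2^{J}\ge(R/r_Q)^4$, so that $B\,4^{-J}\le4\pi/R^6$. On all other squares we put $\vec\xi_{\rm r}=0$. At most $CR^2$ squares meet the disk, and so
\beq
\Big\langle\int W\,|\vec\xi-\vec\xi_{\rm r}|^2\,\drm^2x\Big\rangle\le\frac{C\,\Xi^2}{R^4}+\frac{8\pi^2\sigma^2}{h^4}.
\label{eq:weighted}
\eeq

We then draw $M$ further surface positions independently from $p$ and form the estimate
\beq
\delta a_{\rm est}=\int\vec K\cdot\vec\xi_{\rm r}\,\drm^2x+\frac1M\sum_{j=1}^M\frac{\vec K(\bx_j)\cdot\big(\vec y_j-\vec\xi_{\rm r}(\bx_j)\big)}{p(\bx_j)} .
\label{eq:filter}
\eeq
It is linear in the data. For fixed $\vec\xi$ and $\vec\xi_{\rm r}$, its mean is exactly $\delta a$ by equation (\ref{eq:kernel}). Its variance is at most $(A^2/M)\int W(|\vec\xi-\vec\xi_{\rm r}|^2+\sigma^2)\,\drm^2x$. Therefore
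\beq
\big\langle|\delta a-\delta a_{\rm est}|^2\big\rangle\le\frac{A^2}{M}\left(\frac{C\,\Xi^2}{R^4}+\frac{16\pi^2\sigma^2}{h^4}\right).
\label{eq:mse}
\eeq

It remains to count the sensors. The central square has $J_Q\le C(\Lambda+\ln R)$. The $i$th ring around it consists of $8i$ squares with $r_Q\ge i/2$, and it can meet the disk only if $i\le2R$. For these squares, $J_Q^4\le(1+4\log_2(2R/i))^4\le CR/i$. The reconstruction thus uses at most $C_1(R^2+\Lambda^4)$ sensors, where we may take $C_1\ge4$.

For $N\ge4C_1\Lambda^4$, we choose $R^2=N/(4C_1)$ and $M=\lceil N/2\rceil$. The total number of sensors is then at most $N$. All regions $D_1$ that were used lie within a horizontal distance $R+3\le\sqrt N$, where there are no sources. Since $6\sqrt{32}<34$, equation (\ref{eq:mse}) shows that the average of $\epsilon^2$ over the random arrays is at most the square of the right-hand side of equation (\ref{eq:main}). At least one array is as good as the average, which completes the proof.

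The rule for drawing the array and the filter coefficients uses only the geometry and the material constants. It needs no information about the seismic correlations. By Markov's inequality, for any given field statistics, an array drawn in this way exceeds the bound by a factor $t$ with probability at most $1/t^2$.

Two extensions follow from a local form of the last step. Consider a contribution $\int\vec g\cdot\vec\xi\,\drm\nu$ with $|\vec g|\le1$ and $\nu$ as in equation (\ref{eq:recon}). We estimate it as in equation (\ref{eq:filter}), drawing the $M$ additional positions from $\nu/|\nu|$. With $CJ^4+M$ sensors, the mean squared error is at most
\beq
\frac{|\nu|}{M}\Big(C\,B\,4^{-J}\,\Xi^2+2\sigma^2|\nu|\Big).
\label{eq:local}
\eeq

The first extension is to an underground test mass in a bounded cavern with a Lipschitz wall and no sources near it. We cover the wall by finitely many patches, and do the same for those surface squares whose regions $D_1$ meet the cavern. After rotation and rescaling, each patch has the geometry of the first step; rescaling a small patch only reduces the inertial term. On each patch we use equation (\ref{eq:local}) with $J=\lceil\log_2N\rceil$ and $M$ a fixed fraction of $N$. The remaining surface is treated as before. For large $N$, sensors on the surface and on the cavern wall therefore reach a residual of order $\Xi N^{-3/2}+\sigma N^{-1/2}$, with constants that now depend on the cavern geometry. No boreholes are needed, even for body waves.

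The second extension concerns the factor $(kh)^{-2}$ in equation (\ref{eq:main}), which is large for a test mass close to the ground. Let $r_1=1/(2+2L)$ and $h<r_1/2$. Choose a smooth function $\chi_1$ that equals 1 for $d<r_1/2$ and vanishes for $d>r_1$. In equation (\ref{eq:dipole}), we keep the part with $\chi_1\vec w$ as a volume integral and apply equation (\ref{eq:weak}) only to $\vec w\,'=(1-\chi_1)\vec w$. If $\tau'_{ij}$ is the stress of $\vec w\,'$, integration by parts gives
\[
\delta a=G\rho\int_\Omega\chi_1\,\vec w\cdot\vec\xi\,\drm V+\frac G{\omega^2}\int_S\xi_i\tau'_{ij}n_j\,\drm S-\frac G{\omega^2}\int_\Omega\xi_i\,\partial_j\tau'_{ij}\,\drm V .
\]
One part of this is a surface integral with kernel $(1-\chi_1)\vec K$, to which the main proof applies with $r_1/2$ in place of $h$. The rest consists of the first integral and of bounded terms with derivatives of $\chi_1$. It is supported in the central $D_0$ and has $|\nu|\le CG\rho\Lambda$ and $B\le CG\rho/h^3$. We use equation (\ref{eq:local}) with $4^{-J}\le h^3/(\Lambda N^2)$, which requires only $J\le C(\Lambda+\ln N)$. Thus, if sensors may be buried within $1/(2k)$ of the test mass,
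\beq
\epsilon\le C\,G\rho\left(\frac{\Xi}{N^{3/2}}+\frac{\Lambda\,\sigma}{N^{1/2}}\right),\qquad N\ge C\Lambda^4 .
\label{eq:buried}
\eeq
The dependence on $h$ is now only logarithmic.

\section{Comparison with a flat site}
\label{sec:flat}

To see how much of equation (\ref{eq:main}) is caused by topography, we now bound the residual from below. The bounds hold for all positions of $N$ surface sensors and all linear filters, including the Wiener filter of an optimized array.

For the sensor noise, the argument is the familiar one (see \cite{Har2019}). Let $a_{\rm rms}$ be the unsubtracted NN, $\epsilon_{\rm s}$ the residual of the filter without sensor noise, and $\|c\|^2=\sum_j|\vec c_j|^2$. Then $\epsilon^2=\epsilon_{\rm s}^2+\sigma^2\|c\|^2/3$ and $a_{\rm rms}\le\epsilon_{\rm s}+\Xi\sqrt N\|c\|$. The Cauchy--Schwarz inequality gives, at any site,
\beq
\epsilon\ge\frac{a_{\rm rms}}{\sqrt{1+3N\Xi^2/\sigma^2}} .
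\label{eq:noiselimit}
\eeq

For the other term, we take a lossless medium with surface $z=0$ and a statistically homogeneous surface field,
\[
\langle\xi_i(\bx)\,\xi_j^*(\bx')\rangle=\int\e^{\irm\bq\cdot(\bx-\bx')}F_{ij}(\bq)\,\frac{\drm^2q}{(2\pi)^2}.
\]
We say that it contains diffuse body waves if, on some disk $q<q_0$, the eigenvalues of $F$ are at least $P_0>0$. This holds whenever mutually uncorrelated compressional waves and shear waves of both polarizations arrive with positive, continuous angular power density near the vertical. Indeed, the surface displacement at vertical incidence is twice the incident displacement, so the map between the two stays invertible nearby. Any uncorrelated Rayleigh field may be added.

Let $\vec Z=\vec K-\sum_j\vec c_j\,\delta(\bx-\bx_j)$ be the kernel of the residual, and $\tilde Z_i$ its Fourier transform. Then $\epsilon^2\ge P_0\int_{q<q_0}|\tilde Z_z|^2\,\drm^2q/(2\pi)^2$. Suppose that $g$ is a rapidly decreasing function whose spectrum lies in $q<q_0$ and which vanishes at all sensors. Parseval's theorem and the Cauchy--Schwarz inequality give
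\beq
\epsilon\ge\sqrt{P_0}\;\frac{\left|\int K_z\,g\,\drm^2x\right|}{\|g\|},\qquad
K_z=-\frac{6G\rho}{k^2}\,\frac{x\,(|\bx|^2-4h^2)}{(|\bx|^2+h^2)^{7/2}},
\label{eq:dual}
\eeq
where $\|g\|$ is the $L^2$ norm in the plane and $K_z$ follows from equation (\ref{eq:kernel}). Testing with functions that vanish at the nodes is a standard device in the theory of numerical integration \cite{Nov1988}. The task here is to make $g$ band limited for arbitrary sensor positions, including tight clusters.

Put $n=\lceil\sqrt{2N}\,\rceil\le2\sqrt N$ and $R=\max(18\sqrt N/q_0,\,4h)$. Consider the $n^2$ functions $\e^{2\pi\irm(j_1x+j_2y)/R}$ with $0\le j_1,j_2<n$, which are orthonormal with respect to the mean over a period cell. Their linear combinations that vanish at all sensors form a space of dimension at least $n^2-N\ge n^2/2$. Choose an orthonormal basis $\theta_a$ of this space and define
\beq
\Theta(\bx)=\frac1{n^2}\sum_a|\theta_a(\bx)|^2 .
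\eeq
This function vanishes at the sensors, and its mean over any period cell is at least $1/2$. If the basis is completed to one of the full space, the sum of squares becomes $n^2$ everywhere. Hence $0\le\Theta\le1$.

Let $\psi$ be a fixed, strictly positive, rapidly decreasing function with spectrum in the unit disk. For example, take the squared modulus of a function with a smooth spectrum supported in the disk of radius $1/2$, and convolve it with a Gaussian. We choose
\beq
g(\bx)=\frac{x\,(|\bx|^2-4h^2)}{R^3}\,\psi(\bx/R)\,\Theta(\bx).
\eeq
The polynomial factor does not widen the spectrum. The wavenumbers of $g$ are therefore at most $(2\sqrt2\,\pi(n-1)+1)/R<9n/R\le q_0$, as required.

Since $h\le R/4$ and $\Theta\le1$, the norm $\|g\|$ is at most a numerical constant times $R$. The product $-K_zg$ is nonnegative in the whole plane. On the period cell $[R,2R]\times[0,R]$, it is at least a numerical constant times $G\rho\,\Theta/(k^2R^4)$. Its integral is thus at least a numerical constant times $G\rho/(kR)^2$. Equation (\ref{eq:dual}) now gives, with a numerical constant $c>0$,
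\beq
\epsilon\ge c\,\frac{G\rho\sqrt{P_0}}{k^2}\,\min\left(\frac{q_0^3}{N^{3/2}},\,\frac1{h^3}\right).
\label{eq:lower}
\eeq
This holds even for noiseless sensors. The gradient of $g$ also vanishes at the sensors, so the bound is unchanged if every station records tilt and horizontal strain as well.

Equations (\ref{eq:noiselimit}) and (\ref{eq:lower}) show that both powers of $N$ in equation (\ref{eq:main}) are optimal. For $\sigma\le\Xi$, the residual at the flat site is at least a fixed multiple of $\Xi N^{-3/2}+\sigma N^{-1/2}$. The residual attainable at a rough site is at most another fixed multiple of the same expression. For waves incident from afar, we conclude that there is a factor $\Gamma$, independent of $N$ and $\sigma$, with the following property: {\it whatever residual $N$ seismometers achieve at a given flat site with diffuse body waves, $\Gamma N$ seismometers achieve at every site with slopes up to $L$ and the same material, $h$ and $\Xi$.}

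\section{Conclusion}
\label{sec:conclude}

We have analyzed NN subtraction to all orders in topographic scattering. In homogeneous ground, the three-axis motion of the free surface determines NN exactly, through one kernel for all waves. An integrated scatter such as the 0.04 found in \cite{CoHa2012} therefore does not limit the achievable subtraction. Finite surface arrays reach residuals of order $N^{-3/2}$, plus a sensor-noise term of order $N^{-1/2}$, for every topography of bounded slope. Flat ground with diffuse body waves allows nothing better. There, the $N^{-3/2}$ limit comes from nearly vertical body waves, that is, from the smallest horizontal wavenumbers.

These results have limits. The constant $C$ in equation (\ref{eq:main}) has not been evaluated, and the value that our proof would give is too large for array design. The factor $\Gamma$ depends on the body-wave content at the flat site and grows as that content vanishes. We therefore do not claim that a rough site is as cheap to instrument as a flat one. The bounds refer to a single frequency, and equation (\ref{eq:main}) excludes shallow sources close to the test mass. The lower bound (\ref{eq:lower}) does not cover borehole arrays.

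For site selection, equations (\ref{eq:aperture}) and (\ref{eq:merit}) can be used as they stand, since they need only an elevation map and the shear speed. The assumption that deserves most attention at a real site is the uniform shear modulus. By equation (\ref{eq:div}), its variations are the only heterogeneity of an isotropic medium that adds subsurface terms to the exact formula. Determining the best arrays in the presence of these terms is the natural next problem.

\end{document}
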